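\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathrm{PML}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ep}{\epsilon}
\newcommand{\gam}{\gamma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

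\begin{document}
\title[Analytic hulls of bending varieties]{Analytic hulls of bending varieties and unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bending along a measured lamination $L$ embeds the Teichm\"uller space of a closed surface into the $\PSL_2\C$-character variety $\chi$, and thus into the conjugate diagonal of $\chi\times\chi$. We prove that, for almost every $L$, the image lies in no half-dimensional closed complex-analytic subset: every closed analytic set containing it contains the diagonal. For a residual set of laminations, no nonzero holomorphic function on $\chi\times\chi$ vanishes on it.

We also show that the complex bending varieties of loops never converge to an analytic set when the loops converge to a lamination without closed leaves. These results disprove a theorem stated by Baba.

Moreover, the image has a half-dimensional Zariski closure exactly when $L$ is a multiloop, and it is Zariski dense for almost every $L$.
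\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Bending a surface group along a loop is an algebraic operation, which makes sense for almost all representations. Thurston extended bending to measured laminations by a limiting process, which converges on quasi-Fuchsian representations (\cite{EM}). In this paper, we ask whether the limit still belongs to a global analytic correspondence of the character variety. For almost every lamination it does not, and the obstruction is found far from quasi-Fuchsian space, at the unitary representations.

\subsection{Real and complex bending varieties}
Let $S$ be a closed oriented surface of genus $g\geq2$, and set $d=3g-3$ and $n=2d$. Let $\TT$ be its Teichm\"uller space, and let $\chi$ be the component of the $\PSL_2\C$-character variety containing $\TT$. Then $\chi$ is an irreducible affine variety of dimension $n$. Let $\ML$ be the space of measured laminations, with Thurston's measure.

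For $L\in\ML$, Baba \cite{Baba} proved that the bending map $b_L\colon\TT\to\chi$ is a real-analytic symplectic embedding. He regarded its image as a counterpart of the variety of holonomies of the projective structures on a fixed Riemann surface, which is closed and complex analytic. To complexify it, he used the embedding
$$\psi\colon\chi\to\chi\times\chi,\qquad \rho\mapsto(\rho,\bar\rho).$$
For a weighted loop $\ell$, he defined a complex bending map $B_\ell$, which bends a framed representation in both directions. Its image is an $n$-dimensional set containing $\psi\circ b_\ell(\TT)$.

For a general $L$, \cite[Theorem E]{Baba} asserts the following. If non-separating weighted loops $\ell_j$ converge to $L$, then a subsequence of $\Im B_{\ell_j}$ converges to a closed analytic set, and a component of the limit is a half-dimensional complexification of $\psi\circ b_L(\TT)$. We show that both assertions are false for almost every $L$. Our results do not concern the other theorems of \cite{Baba}.

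\subsection{Analytic hulls}
The {\sf analytic hull} of a subset of $\chi\times\chi$ is the smallest closed complex-analytic set containing it. Let $\Delta=\{(\rho,\rho)\mid\rho\in\chi\}$ be the diagonal.

\begin{thm}[Theorem \ref{Diagonal}]\label{A}
For almost every $L\in\ML$, the analytic hull of $\psi\circ b_L(\TT)$ is irreducible and strictly contains $\Delta$. In particular, no closed analytic subset of $\chi\times\chi$ of dimension $6g-6$ contains $\psi\circ b_L(\TT)$.
\end{thm}

Thus there is no closed complex bending variety for such $L$, however one tries to construct it. The same holds for the graph of the earthquake along $L$. For a topologically generic lamination, we determine the hull.

\begin{thm}[Theorem \ref{Generic}]\label{B}
For a residual set of $L\in\ML$, the analytic hull of $\psi\circ b_L(\TT)$ is $\chi\times\chi$.
\end{thm}

The idea behind Theorem \ref{A} is a comparison of two rates. At time $t$ along a Teichm\"uller ray directed by $L$, the lamination has size $e^{-t}$. Near a unitary representation, returning to the initial marking magnifies distances by about $e^{\theta t}$, where $0<\theta<1$. Since $\theta>0$, there are representations arbitrarily close to the unitary one which can be bent along $L$. Since $\theta<1$, this bending hardly moves them.

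\subsection{Limits of complex bending varieties}
The convergence statement fails without any genericity assumption. Here closed sets converge in the Hausdorff sense on compact subsets.

\begin{thm}[\S\ref{sLimits}]\label{C}
Let $L\neq0$ be a measured lamination without closed leaves, and let $\ell_j$ be weighted loops converging to $L$. Then no subsequence of $\Im B_{\ell_j}$ converges to a closed analytic subset of $\chi\times\chi$.
\end{thm}

The argument in \cite{Baba} applies Bishop's compactness theorem, which needs a bound on the Hermitian volume of $\Im B_{\ell_j}$. The preservation of a holomorphic volume form controls the projections to the two factors, but it does not give such a bound.

\subsection{Zariski closures}
Dumas and Kent proved that Bers slices, and hence holonomy varieties, are Zariski dense in $\chi$ (\cite{DK}). We prove a counterpart for bending varieties. Like theirs, the proof looks at the behavior at infinity.

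\begin{thm}[Theorems \ref{Algebraic}, \ref{Zariski}]\label{D}
The Zariski closure of $\psi\circ b_L(\TT)$ has dimension $6g-6$ if and only if $L$ is a weighted multiloop. For almost every $L$, it is $\chi\times\chi$.
\end{thm}

We do not know whether Theorem \ref{A} holds for every lamination other than a multiloop; see Question \ref{Q}.

\subsection{Outline of the paper}
In \S\ref{sPrelim}, we recall complex earthquakes and continue them beyond quasi-Fuchsian space. In \S\ref{sZariski}, we prove Theorem \ref{D}, and in \S\ref{sLimits}, Theorem \ref{C}. In \S\ref{sExponents}, we estimate the exponent $\theta$, and in \S\ref{sDiagonal}, we deduce Theorem \ref{A}. In \S\ref{sGeneric}, we prove Theorem \ref{B}.

\section{Preliminaries}\label{sPrelim}
A loop is an essential simple closed curve. We write $I$ for the imaginary unit, $i(\cdot,\cdot)$ for the intersection number, and $\MCG$ for the mapping class group. The variety $\chi$ is a finite quotient of the $\SL_2\C$-character variety, and we use lifts to $\SL_2\C$ in order to take traces. We fix an embedding of $\chi$ in a complex vector space, whose coordinates are polynomials in traces.

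\subsection{Unitary representations}\label{sUnitary}
(\cite{Goldman84,Goldman97,JW}.)
Let $K\subset\chi$ be the image of the $\SU(2)$-character variety, and let $K^\circ\subset K$ consist of the Zariski dense representations. Then $K^\circ$ is a connected totally real analytic submanifold of real dimension $n$ in the smooth part of $\chi$. Goldman's symplectic form gives a finite $\MCG$-invariant measure $\nu$ on $K$, carried by $K^\circ$. As $\chi$ is irreducible,
\begin{equation}\label{eNull}
\text{every proper closed analytic subset of $\chi$ is $\nu$-null.}
\end{equation}

For a pants decomposition $P$, let $K_P$ be the set of $\SU(2)$-characters which are irreducible on every pair of pants. It has real-analytic coordinates $(\vartheta,t)$, where $\vartheta$ lies in an open convex polytope and $t$ in a $d$-dimensional torus. Here $\vartheta_\alpha\in(0,2\pi)$ is the rotation angle of $\alpha\in P$, and $t_\alpha$ is the bending angle about its axis. The Dehn twist $T_\alpha$, in the appropriate direction, acts by
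\begin{equation}\label{eTwist}
t_\alpha\mapsto t_\alpha+\vartheta_\alpha .
\end{equation}

\subsection{Complex earthquakes}
(\cite{EM,McMullen}.)
Fix a hyperbolic metric on $S$, and a point $o$ of the universal cover $\tilde S$ which projects to no simple complete geodesic. The {\sf generator} of an oriented geodesic in $\H^3$ is the element $A\in\mathfrak{sl}_2\C$ such that $\exp(zA)$ translates along it by the complex length $z$.

Let $\rho$ be a representation. Suppose that a generator $A(\ell)$ is assigned $\rho$-equivariantly to every oriented leaf $\ell$ of the total lift $\tilde L$, and that reversing $\ell$ changes its sign. For $\gam\in\pi_1(S)$, parametrize the leaves crossing $[o,\gam o]$ by transversal measure as $\ell(s)$, $0\leq s\leq m$, orienting them from right to left. Set
\begin{equation}\label{eBend}
E_{zL}\rho(\gam)=G(m)\rho(\gam),\quad\text{where}\quad G'(s)=z\,G(s)A(\ell(s)),\quad G(0)=1.
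\end{equation}
If $L_j\to L$, then $\ell_j(s)\to\ell(s)$ for almost every $s$. By the Arzel\`a--Ascoli theorem, the solutions $G$ converge whenever the coefficients are uniformly bounded and converge weakly.

For quasi-Fuchsian $\rho$, the limit curve determines $A$, and \eqref{eBend} is the complex earthquake. It is holomorphic in $(z,\rho)$ and continuous in $L$. For real $z$, it is the earthquake flow on $\TT$. We choose signs so that $b_L=E_{IL}$.

Let $\Gamma_{zL}=\{(\tau,E_{zL}\tau)\mid\tau\in\TT\}$, and let $\HH_{zL}$ be its analytic hull. Since $\TT$ is a connected real-analytic manifold, $\HH_{zL}$ and the Zariski closure of $\Gamma_{zL}$ are irreducible. Moreover $\phi\HH_{zL}=\HH_{z\phi L}$ for all $\phi\in\MCG$.

\begin{lemma}\label{Graph}
A closed analytic set contains $\psi\circ b_L(\TT)$ if and only if it contains $\Gamma_{-2IL}$.
\end{lemma}
\begin{proof}
For $\tau\in\TT$, the curve $w\mapsto(E_{wL}\tau,E_{(w-2I)L}\tau)$ is entire. It lies in $\Gamma_{-2IL}$ for $w\in\R$, and in $\psi\circ b_L(\TT)$ for $w\in I+\R$. The identity theorem gives the assertion.
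\end{proof}

\subsection{Bending near a pants decomposition}
Let $P$ be a pants decomposition. Let $\Lambda_P$ be the finite set of simple complete geodesics which do not cross $P$. Each non-closed one spirals to $P$ at both ends. Let $\chi_P$ be the set of $\rho\in\chi$ such that
\begin{itemize}
\item every loop of $P$ is loxodromic, and
\item for each lift of a non-closed geodesic of $\Lambda_P$, the $\rho$-images of the stabilizers of its two endpoints have no common fixed point.
\end{itemize}
This is an open set of smooth points containing $\TT$.

It is connected, and so is its inverse image in the $\SL_2\C$-character variety. Indeed, consider the $\SL_2\C$-characters which are loxodromic on $P$ and irreducible on the pairs of pants. The traces of $P$ fiber them over the complement of a hypersurface in $(\C\setminus[-2,2])^d$, and the fibers are orbits of $(\C^\ast)^d$. The second condition removes a proper analytic subset.

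Gallo, Kapovich and Marden proved that every non-elementary representation admits a pants decomposition whose pants groups map isomorphically onto Schottky groups (\cite[Part A]{GKM}). Hence
\begin{equation}\label{eGKM}
\text{every non-elementary $\rho\in\chi$ lies in some $\chi_P$.}
\end{equation}

\begin{lemma}\label{Extension}
Let $M$ be a weighted multiloop with support $P$. Let $C$ be a connected open set, relatively compact in $\chi_P$ and meeting $\TT$. Then $M$ has a neighborhood $U$ in $\ML$ such that $E_{zL}\rho$ is defined and continuous for $(z,L,\rho)\in\C\times U\times C$, and holomorphic in $(z,\rho)$. Moreover $(\rho,E_{zL}\rho)\in\HH_{zL}$.
\end{lemma}
\begin{proof}
Locally in $\rho$, pick representatives and $\rho$-equivariant maps $\tilde S\to\H^3$ varying continuously. They take the lifts of the geodesics of $\Lambda_P$ to quasi-geodesics, uniformly for $\rho\in\overline C$. By the local-to-global principle for quasi-geodesics, the same holds for all geodesics staying in a small neighborhood $N$ of $\Lambda_P$ in the unit tangent bundle. Their endpoints give generators $A(\ell)$, which are continuous in $(\rho,\ell)$.

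If $L_j\to M$, then every Hausdorff limit of their supports is a lamination containing $P$, and so it is a union of geodesics of $\Lambda_P$. Thus all laminations in a neighborhood $U$ of $M$ lie in $N$, and \eqref{eBend} defines a continuous mapping. It is holomorphic in $(z,\rho)$ for weighted multiloops, and hence for all $L\in U$ by density. The last assertion holds on the totally real set $C\cap\TT$, and therefore on $C$.
\end{proof}

\section{Zariski closures of bending varieties}\label{sZariski}
In this section, we fix $z\neq0$ and determine when $\Gamma_{zL}$ is algebraic. By Lemma \ref{Graph}, the case $z=-2I$ is Theorem \ref{D}.

\subsection{Shear coordinates}
Complete a pants decomposition $P$ to a maximal lamination with finitely many leaves. Its shear coordinates identify $\TT$ with an open rational polyhedral cone $\CC\subset\R^n$, and trace functions are algebraic over $\C(e^{\sigma_1},\dots,e^{\sigma_n})$ (\cite{Thurston,Bonahon}). Let $\ell_L(\sigma)$ denote the length of $L$. We use the following facts.
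\begin{enumerate}
\item The horocyclic foliation $\sigma\mapsto F_\sigma$ is a homogeneous, rational piecewise linear homeomorphism from $\CC$ onto the set of $F\in\ML$ crossing every loop of $P$. Rational points correspond to multiloops (\cite{Thurston}).
\item Set $f_L(\sigma)=i(F_\sigma,L)$. Then $f_L\leq\ell_L$, with equality for the loops of $P$, and $\ell_L(R\sigma)/R\to f_L(\sigma)$ locally uniformly as $R\to\infty$ (\cite{Papadopoulos}).
\item The function $\ell_L$ is convex on $\CC$ (\cite{BBFS,Theret}).
\item The earthquake flow is $\dot\sigma=J\nabla\ell_L$, where $J$ is a constant multiple of an invertible rational matrix (\cite{Wolpert,SB}). Along it, the length of a loop $\gam$ is convex, and its derivative tends to $\pm i(\gam,L)$ as the time tends to $\pm\infty$ (\cite{Kerckhoff}).
\end{enumerate}
For a loop $\gam$, the function $f_\gam$ is a maximum of finitely many rational linear forms. By (2) and (3), if $R\to\infty$ and $\sigma_R/R\to\sigma\in\CC$, then $\nabla\ell_L(\sigma_R)$ is bounded. It converges to $\nabla f_L(\sigma)$ if $f_L$ is differentiable at $\sigma$.

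Let $\tau_\sigma\in\TT$ have coordinates $\sigma$, and define an entire function of $w$ by
$$y_\gam(w,\sigma)=\frac{\tr E_{wL}\tau_\sigma(\gam)}{\tr\tau_\sigma(\gam)}.$$

\begin{lemma}\label{Ratio}
We have $|y_\gam(w,\sigma)|\leq2e^{|w|\,i(\gam,L)/2}$. If $f_L$ and $f_\gam$ are differentiable at $\sigma$ and $f_\gam(\sigma)>0$, then, for all $w\in\C$,
$$\lim_{R\to\infty}y_\gam(w,R\sigma)=\exp\Big(\frac w2\langle\nabla f_\gam(\sigma),J\nabla f_L(\sigma)\rangle\Big).$$
\end{lemma}
\begin{proof}
Suppose that $L$ is a multiloop. Then $E_{wL}\tau_\sigma(\gam)$ is conjugate to a product of translations along geodesics through one point. Their real translation lengths add up to at most $\ell_\gam+|w|\,i(\gam,L)$. This gives the bound, which extends to all $L$ by continuity.

For real $w$, the earthquake path from $R\sigma$ stays within a bounded distance of $R\sigma$ up to time $w$. So the limit follows from the convergence of the gradients. Vitali's theorem extends it to all $w$.
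\end{proof}

\subsection{Characterization of algebraicity}
\begin{theorem}\label{Algebraic}
The Zariski closure of $\Gamma_{zL}$ has dimension $n$ if and only if $L$ is a weighted multiloop.
\end{theorem}
\begin{proof}
If $L$ is a multiloop, the entries of $E_{zL}\rho(\gam)$ are algebraic functions of $\rho$, so the dimension is $n$.

Conversely, suppose that the dimension is $n$ and that $L$ has a minimal component $L_0$ which is not a closed leaf. Choose $P$ so that all its loops cross $L_0$, and write $L_0=F_{\sigma_0}$. Take finitely many loops $\gam_j$ whose intersection numbers separate the points of $\ML$. By the hypothesis, there are nontrivial relations
$$\sum_{m\in\Z^n}e^{\langle m,\sigma\rangle}P_{j,m}\big(y_{\gam_j}(z,\sigma)\big)=0,$$
with finitely many nonzero polynomials $P_{j,m}$. Cut $\CC$ by finitely many rational hyperplanes into open convex chambers, so that, on each chamber, every $f_{\gam_j}$ is linear and every relation has a strictly largest exponent $\langle m_j,\sigma\rangle$. On a chamber, the $f_{\gam_j}$ are positive and their gradients span $\R^n$.

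Let $\sigma,\sigma'$ be points of one chamber at which $f_L$ is differentiable. As $y_{\gam_j}$ is bounded, $P_{j,m_j}(y_{\gam_j})$ tends to zero uniformly on the segment $[R\sigma,R\sigma']$. Thus, for large $R$, the function $y_{\gam_j}$ stays near a single root of $P_{j,m_j}$ on the segment. By Lemma \ref{Ratio},
$$\frac z2\big\langle\nabla f_{\gam_j},\,J(\nabla f_L(\sigma)-\nabla f_L(\sigma'))\big\rangle\in2\pi I\Z\quad\text{for all }j.$$
Since $f_L$ is Lipschitz, its gradient takes finitely many values on the chamber, and their differences are real multiples of rational vectors. Hence $\CC$ is covered by finitely many closed rational polyhedral cones, on each of which $f_L$ is linear and non-negative.

Now $f_L(\sigma_0)=0$. So $f_L$ vanishes on a face containing $\sigma_0$, and rational points are dense in this face. We obtain multiloops $M_k\to L_0$ with $i(M_k,L_0)=0$. Let $\alpha$ be a non-peripheral loop in the subsurface filled by $L_0$. Then $i(\alpha,M_k)=0$ for all $k$, whereas $i(\alpha,L_0)>0$. This is a contradiction.
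\end{proof}

In particular, since $\Delta$ is algebraic,
\begin{equation}\label{eNotIdentity}
\Gamma_{zL}\not\subset\Delta\quad\text{if $L$ is not a multiloop.}
\end{equation}

\subsection{Zariski density}
Almost every lamination is filling and uniquely ergodic (\cite{Masur82}), and so it satisfies the hypothesis of the next theorem.

\begin{theorem}\label{Zariski}
Suppose that $L=F_{\sigma_L}$ is filling and uniquely ergodic, and that $\sigma_L$ lies in no rational hyperplane. Then $\Gamma_{zL}$ is Zariski dense in $\chi\times\chi$.
\end{theorem}
\begin{proof}
For every loop $\gam$, the function $f_\gam$ is linear near $\sigma_L$. Pick loops $\gam_1,\dots,\gam_n$ for which these linear forms are independent. Then the numbers $a_j=i(\gam_j,L)$ are rationally independent.

If the Zariski closure has dimension less than $2n$, there is a nontrivial polynomial relation $\sum_mx^mP_m(y)=0$ among the functions $x_j=\tr\tau_\sigma(\gam_j)$ and $y_j=y_{\gam_j}(z,\sigma)$. When $\sigma_R/R\to\sigma_L$, one monomial $x^m$ with $P_m\neq0$ dominates the others, and $m$ does not depend on the sequence. Thus $P_m$ vanishes at every limit of $y$ along such a sequence.

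Let $\sigma^\pm_R$ be the coordinates of $E_{\pm RL}\tau$ for a fixed $\tau\in\TT$. By (4), $\ell_\gam(\sigma^\pm_R)/R\to i(\gam,L)$ for all $\gam$. By (1) and (2), the points $\sigma_R^\pm/R$ stay in a compact subset of $\CC$ and converge to $\sigma_L$. Given $c\in(-1,1)$, the intermediate value theorem gives $\sigma_R\in[\sigma_R^-,\sigma_R^+]$ at which the derivative of $\ell_{\gam_1}$ along the earthquake flow is $ca_1$. Up to a subsequence, $y_{\gam_j}(\cdot,\sigma_R)$ converges to an entire function $Y_j$.

Let $\eta$ be a limit of velocities of the earthquake paths from $\sigma_R$ at bounded times. By (4), $|\langle\nabla f_\gam(\sigma_L),\eta\rangle|\leq i(\gam,L)$ for every loop $\gam$. For small $s>0$, let $N=F_{\sigma_L+s\eta}$. Convexity gives
$$i(N,\gam)\geq(1-s)\,i(L,\gam).$$
Letting weighted loops tend to $N$, we get $i(L,N)=0$. Hence $N$ is a multiple of $L$, and $\eta\in\R\sigma_L$.

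It follows that the function $Y_j'/(a_jY_j)$ is independent of $j$ on $\R$, and therefore on $\C$. At a zero of $Y_j$, its residue is a positive integer divided by $a_j$. By rational independence, there are no zeros. So $Y_j=e^{a_jh/2}$ for an entire function $h$ with $h(0)=0$ and $h'(0)=c$. The bound in Lemma \ref{Ratio} forces $h(w)=cw$. Therefore
$$P_m(e^{zca_1/2},\dots,e^{zca_n/2})=0\quad\text{for all }c\in(-1,1).$$
The frequencies in this exponential sum are distinct, so $P_m=0$, a contradiction.
\end{proof}

\section{Complex bending varieties do not converge}\label{sLimits}
In this section, $L\neq0$ has no closed leaves. We show that most unitary representations have no bending axes along $L$, even measurably. The argument resembles Veech's criterion for eigenfunctions of interval exchanges (\cite{Veech}).

\begin{lemma}\label{NoAxes}
For $\nu$-almost every $\rho\in K$, the following holds. Let $A$ be a measurable $\rho$-equivariant function from the oriented leaves of $\tilde L$ to $\mathfrak{sl}_2\C$, which changes sign when a leaf is reversed. Then $A=0$ almost everywhere.
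\end{lemma}
\begin{proof}
Take a geodesic arc transversal to $\tilde L$ which embeds in $S$, and orient the leaves across it. It suffices to treat the leaves crossing one such arc. We identify them with an interval by the transversal measure, ignoring the countably many points which correspond to two leaves.

For a point $x$ of the interval, let $k(x,r)$ be the subarc of radius $r$ about $x$. Almost every leaf leaving $k(x,r)$ first returns to a translate $\gam k(x,r)$. Collapsing the arc, we see that the elements $\gam$ which occur are represented by essential simple based loops, disjoint away from the base point. Thus at most $N$ classes $\{\gam,\gam^{-1}\}$ occur, where $N$ depends only on $g$.

The proportion of $k(x,r)$ belonging to a given class is continuous in $r$. It vanishes for small $r$, since the leaf $x$ is not closed. The closed sets of radii on which a class has proportion at least $1/N$ form a locally finite cover. By connectedness, there are arbitrarily small $r$ at which two distinct classes, of elements $a$ and $b$, have proportion at least $1/N$.

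Such $a$ and $b$ do not commute. So $h_{a,b}(\rho)=\tr\rho[a^2,b^2]-2$ is nonzero on $\TT$, and its zero set is $\nu$-null by \eqref{eNull}. Up to $\MCG$, there are finitely many such functions. Therefore
\begin{equation}\label{eUniform}
\sup_{a,b}\ \nu\{|h_{a,b}|<\ep\}\to0\quad\text{as }\ep\to0.
\end{equation}
Let $Z$ be the set of $(x,\rho)$ such that $h_{a,b}(\rho)\to0$ as $r\to0$ through the rationals, uniformly over the pairs of distinct classes with proportions greater than $1/(2N)$. This is a Borel set. By \eqref{eUniform} and Fatou's lemma, its slice over each $x$ is null. So its slice over almost every $\rho$ is null.

Suppose that $A$ is nonzero on a set of positive measure. Taking its real or imaginary part, we may assume that it has values in $\mathfrak{su}(2)$. Let $x$ be a point of approximate continuity with $A(x)\neq0$. If a leaf $\ell$ returns to $\gam k(x,r)$, then $\gam^{-1}\ell$ crosses $k(x,r)$, and $A(\ell)=\pm\Ad\rho(\gam)A(\gam^{-1}\ell)$. The mapping $\ell\mapsto\gam^{-1}\ell$ preserves the measure. Hence $\Ad\rho(\gam)A(x)=\pm A(x)+o(1)$ for all classes with proportion greater than $1/(2N)$. The squares of these elements are then close to rotations about one axis, and $(x,\rho)\in Z$. Thus $\rho$ lies in the exceptional null set.
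\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\rho\in K$ satisfy Lemma \ref{NoAxes}. Frame $\rho$ along $\ell_j$ by an axis through the point of $\H^3$ fixed by $\rho$. The corresponding generators $A_j$ have constant norm, and \eqref{eBend} gives a point $(E_{I\ell_j}\rho,E_{-I\ell_j}\rho)$ of $\Im B_{\ell_j}$.

Every weak limit of the vector-valued measures $A_j\tilde\ell_j$ on the space of oriented geodesics has the form $A\tilde L$, with $A$ as in Lemma \ref{NoAxes}. So these measures tend to zero. As $L$ has no atoms, the coefficients in \eqref{eBend} tend weakly to zero. Therefore $E_{\pm I\ell_j}\rho\to\rho$.

Suppose that a subsequence of $\Im B_{\ell_j}$ converges to a closed analytic set $V$. Then $(\rho,\rho)\in V$ for almost every $\rho\in K$, so $\Delta\subset V$ by \eqref{eNull}. On the other hand, a point of $\Im B_{\ell_j}$ whose first coordinate $\rho$ is quasi-Fuchsian is $(\rho,E_{\pm2I\ell_j}\rho)$. Hence $(\tau,\tau)\in V$ implies $E_{\pm2IL}\tau=\tau$ for $\tau\in\TT$, and the two signs are equivalent by complex conjugation. This contradicts \eqref{eNotIdentity}.
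\end{proof}

\section{Expansion near unitary representations}\label{sExponents}
Let $\QQ$ be the space of unit-area holomorphic quadratic differentials over $\TT$, and let $g_t$ be the Teichm\"uller flow. Let $F^+(q)$ and $F^-(q)$ be the vertical and horizontal foliations, so that $F^\pm(g_tq)=e^{\pm t}F^\pm(q)$. The Masur--Veech measure is invariant under $\MCG$ and $\SL_2\R$, and it is finite on the quotient by $\MCG$. In the coordinates $(F^-,[F^+])\in\ML\times\PML$, it is in the class of the product measure (\cite{Masur82}).

Fix a point $X_0\in\TT$ with trivial stabilizer. (In genus two, we ignore the hyperelliptic involution, which acts trivially.) Let $\DD\subset\QQ$ lie over the Dirichlet domain of $X_0$. Set $|\phi|=d_\TT(X_0,\phi X_0)$, and let $D(q)$ be the distance from the surface of $q$ to the orbit of $X_0$. The function $D$ is integrable on $\DD$ (\cite{Masur93}).

For almost every $q$, define $\phi_j=\phi_j(q)\in\MCG$ by $\phi_jg_{-j}q\in\DD$. Then
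$$\Theta(q,\rho)=(\phi_1g_{-1}q,\ \phi_1\rho)$$
is an invertible measure-preserving transformation of $\Omega=\DD\times K^\circ$, and $|\phi_1|$ is integrable. It is the time $-1$ map of the flow introduced by Forni and Goldman \cite{FG}; see \cite{FGLM} for related work on Lyapunov exponents. For $(q,\rho)\in\Omega$, let
$$\theta(q,\rho)=\lim_{j\to\infty}\frac1j\log\|d_\rho\phi_j\|.$$
By recurrence, the exponents agree for any two measurable norms for which the cocycle is log-integrable.

\subsection{The Lyapunov exponent}
We adapt the Hodge-theoretic method of Kontsevich--Zorich \cite{KZ} and Forni \cite{Forni}.

\begin{proposition}\label{Exponent}
We have $0\leq\theta<1$ almost everywhere, and $\theta>0$ on a set of positive measure. Moreover $-\theta$ is also a Lyapunov exponent.
\end{proposition}
\begin{proof}
The cocycle is symplectic, so its spectrum is symmetric and $\theta\geq0$. For $X\in\TT$ and $c\in T_\rho K=H^1(S;\mathfrak{su}(2)_{\Ad\rho})$, let $\|c\|_X$ be the least $L^2$-norm of a closed form representing $c$. This {\sf Hodge norm} is $\MCG$-equivariant, and it is attained by the harmonic form.

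Let $X_t$ be the surface of $g_tq$, with the metric $e^{2t}dx^2+e^{-2t}dy^2$ in the natural coordinates of $q$. Write the harmonic form at $t=0$ as $a\,dx+b\,dy$. By minimality,
$$\frac d{dt}\Big|_{t=0}\log\|c\|_{X_t}=\frac{\int(|b|^2-|a|^2)}{\int(|b|^2+|a|^2)}.$$
The absolute value is one only if $a\equiv0$ or $b\equiv0$. If $a\equiv0$, then $b$ is parallel, since the form is closed and coclosed. Around a simple zero of $q$, the flat bundle is trivial while $dy$ changes sign, so $b\equiv0$ as well. The other case is the same. Almost every $q$ has simple zeros. Thus the maximum over $c$ of this absolute value is less than one almost everywhere, and Birkhoff's theorem gives $\theta<1$.

The Hodge star makes $T_\rho K$ a polarized real Hodge structure of weight one, varying holomorphically with $X$ (\cite{Zucker}). We obtain a holomorphic period map $\Pi_\rho$ from $\TT$ to the Siegel upper half space. Let $w\in\bigwedge^dT_\rho K$ represent a Lagrangian subspace. In a symplectic basis adapted to $w$, we have $\log\|w\|_X=-\frac12\log\det\Im\Pi_\rho(X)$. This is the pull-back of a potential of the invariant K\"ahler form.

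Consequently, the Laplacian of $\log\|w\|$ on the Teichm\"uller disk of $q$, at its center, is a number $\Phi(q,\rho)\geq0$ independent of $w$. It vanishes exactly when $d\Pi_\rho$ vanishes along the disk at that point. Apply Green's formula to the disk of radius $j$, which has curvature $-4$, and integrate over $\Omega$. By the $\SL_2\R$-invariance of the measure,
$$d\int_\Omega\log\|d_\rho\phi_j\|\ \geq\ \frac12\log\cosh j\int_\Omega\Phi,$$
where the operator norm is taken with respect to the Hodge norms. So $\int\theta>0$, unless the continuous function $\Phi$ vanishes identically.

In that case, every $\Pi_\rho$ is constant, and the Hodge norm is a continuous $\MCG$-invariant Riemannian metric on $K^\circ$. This is impossible: by \eqref{eTwist}, the derivatives of $T_\alpha^k$ are unbounded along a compact invariant torus in $K^\circ$.
\end{proof}

\subsection{Charts}
Let $r(\rho)$ be the minimum of $1/2$ and the distance from $\rho$ to $K\setminus K^\circ$. This function is semialgebraic, and $\nu$ is a finite measure with a semialgebraic density. So $\log r$ is $\nu$-integrable, by resolution of singularities. For $\rho\in K^\circ$, let $\kappa_\rho$ be the holomorphic local inverse of the orthogonal projection of $\chi$ to $T_\rho\chi\cong\C^n$, with $\kappa_\rho(0)=\rho$.

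\begin{lemma}\label{Charts}
There is $k>0$ such that the following hold for all $\rho\in K^\circ$ and $\phi\in\MCG$.
\begin{enumerate}
\item On the ball of radius $r(\rho)^k$, the chart $\kappa_\rho$ is $2$-Lipschitz, and its image contains all points of $\chi$ within $r(\rho)^k$ of $\rho$.
\item The mapping $\kappa_{\phi\rho}^{-1}\circ\phi\circ\kappa_\rho$ is defined, holomorphic and bounded by $1$ on the ball of radius $(r(\rho)\,r(\phi\rho)\,e^{-|\phi|})^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near $K^\circ$, the projection from the representation variety to $\chi$ is a submersion. So a character at a small distance $s$ from $\rho$ is given by a representation whose generators have norm $1+O(s)$. The best constants here and in (1) are semialgebraic in $\rho$ and locally uniform on $K^\circ$. By \L ojasiewicz's inequality (\cite[\S2.6]{BCR}), they are controlled by a power $r(\rho)^{k_0}$. This proves (1), and it bounds the norms by $1+s\,r(\rho)^{-k_0}$ for $s\leq r(\rho)^{k_0}$.

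By Wolpert's inequality, $\phi^{\pm1}$ multiplies the lengths of closed geodesics on $X_0$ by at most $e^{2|\phi|}$. Thus the coordinates of $\phi$ are fixed polynomials in traces of words of length $O(e^{2|\phi|})$. They are bounded by a constant on the ball of radius $r(\rho)^{k_0}e^{-2|\phi|}$ about $\rho$. Cauchy's estimate gives (2), after increasing $k$.
\end{proof}

In these charts, $\phi_1$ therefore defines a cocycle over $\Theta$ of holomorphic maps fixing $0$. They are bounded by $1$ on balls whose radii have an integrable logarithm.

\section{The analytic hull contains the diagonal}\label{sDiagonal}
For $(q,\rho)\in\QQ\times K^\circ$, define the unstable set
$$W(q,\rho)=\Big\{x\in\chi\ \Big|\ \limsup_{j\to\infty}\frac1j\log|\phi_jx-\phi_j\rho|<0\Big\}.$$
It is $\MCG$-equivariant. We first find points of it which can be bent along $F^+(q)$.

\begin{proposition}\label{Bendable}
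There are $C$ and $U$ as in Lemma \ref{Extension} such that
$$W(q,\rho)\cap C\neq\emptyset\quad\text{and}\quad F^+(q)\in\R_{>0}\,U$$
for a set of $(q,\rho)\in\Omega$ of positive measure.
\end{proposition}
\begin{proof}
Ruelle's stable manifold theorem (\cite[Theorem 5.1]{Ruelle}) applies to a cocycle of $C^2$ maps of the unit ball which fix $0$ and have log-integrable norms. At almost every point with a negative exponent, it gives a $C^1$ disk through $0$ whose orbits tend to $0$ exponentially, tangent to a nonzero Oseledets subspace.

Apply it to the maps of Lemma \ref{Charts}, multiplied by bump functions. Along almost every orbit, the radii of the balls decrease subexponentially. So the cut-off does not affect a small part of the disk. Thus, where $\theta>0$, the set $W(q,\rho)$ contains a disk through $\rho$ tangent to a nonzero complex subspace. The disk is not contained in the totally real set $K^\circ$. Hence it contains a Zariski dense non-unitary representation, which is non-elementary.

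By \eqref{eGKM}, countably many sets $C$ as in Lemma \ref{Extension} cover the non-elementary characters. By Proposition \ref{Exponent}, one of them meets $W(q,\rho)$ for a set of $(q,\rho)$ of positive measure. Let $U$ be the corresponding open set.

Call $(q,\rho)$ {\sf regular} if $F^-(q)$ is filling and uniquely ergodic, and both $D(g_{-j}q)$ and $\log r(\phi_j\rho)$ are $o(j)$. Almost every point is regular. Let $(q,\rho)$ and $(q',\rho)$ be regular with $F^-(q)=F^-(q')$. Their backward rays stay at a bounded distance (\cite{Masur80}), so $|\phi_j(q')\phi_j(q)^{-1}|=o(j)$. By Lemma \ref{Charts}, this mapping class is $e^{o(j)}$-Lipschitz on a ball of radius $e^{-o(j)}$ about $\phi_j(q)\rho$. By symmetry, $W(q,\rho)=W(q',\rho)$.

So $W(q,\rho)$ depends only on $(F^-(q),\rho)$, outside a null set. By Fubini's theorem, both conditions hold on a subset of $\QQ\times K^\circ$ of positive measure. Translating everything by a mapping class, we may assume that this subset meets $\Omega$ in positive measure.
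\end{proof}

Next, we show that a perturbation of size $e^{-k}$ remains small for $k$ steps.

\begin{lemma}\label{Shadow}
For almost every $(q,\rho)\in\Omega$, every $\beta>\theta(q,\rho)$ and every $A\geq1$, there is a sequence $\delta_k\to0$ with the following property. If $x,y\in\chi$ satisfy
\begin{equation}\label{eUnstable}
|\phi_jx-\phi_j\rho|\leq Ae^{-j/A}\quad\text{for all }j\geq0
\end{equation}
and $|y-x|\leq e^{-\beta k}$, then $|\phi_ky-\phi_k\rho|\leq\delta_k$.
\end{lemma}
\begin{proof}
Pick $\ep>0$ with $3\ep<1/A$ and $\theta+5\ep<\beta$. Let $f_j$ be the map from step $j$ to step $j+1$, written in the charts. Let $M_{j,k}$ be the derivative at $0$ of $f_{k-1}\circ\dots\circ f_j$. Constants below depend only on $(q,\rho)$, $\ep$ and $A$.

By Oseledets' theorem, $\|M_{j,k}\|\leq C_1e^{(\theta+\ep)(k-j)+\ep j}$. The norms
$$\|v\|_j=\sup_{k\geq j}e^{-(\theta+\ep)(k-j)}|M_{j,k}v|$$
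satisfy $|v|\leq\|v\|_j\leq C_1e^{\ep j}|v|$ and $\|M_{j,j+1}v\|_{j+1}\leq e^{\theta+\ep}\|v\|_j$. By Lemma \ref{Charts}, $f_j$ is bounded by $1$ on a ball of radius $c_1e^{-\ep j}$. By Cauchy's estimate, it is $e^{\theta+2\ep}$-Lipschitz for these norms on the Euclidean ball $B_j$ of radius $c_2e^{-3\ep j}$.

By \eqref{eUnstable}, the point $\phi_jx$ lies in $\frac12B_j$ for all $j$ beyond some $j_0$. The map $\phi_{j_0}$ is Lipschitz on bounded sets. As long as the orbit of $y$ stays in the balls $B_j$, we therefore have
$$\|\phi_jy-\phi_jx\|_j\leq C_2e^{(\theta+2\ep)j-\beta k}\qquad(j_0\leq j\leq k).$$
For large $k$, the right side is less than half the radius of $B_j$, since $\theta+5\ep<\beta$. By induction, $\phi_ky\in B_k$.
\end{proof}

\begin{theorem}\label{Diagonal}
For almost every $L\in\ML$ and every $z\neq0$, we have $\Delta\subsetneq\HH_{zL}$. In particular $\dim\HH_{zL}>n$.
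\end{theorem}
\begin{proof}
By Propositions \ref{Exponent} and \ref{Bendable} and Egorov's theorem, there are a set $G\subset\Omega$ of positive measure and constants $\beta<1$ and $A$ such that
\begin{itemize}
\item $\theta<\beta$ on $G$, and the sequence $\delta_k$ of Lemma \ref{Shadow} is uniform on $G$;
\item for each $(q,\rho)\in G$, some $x$ in a fixed compact subset of $C$ satisfies \eqref{eUnstable};
\item for each $(q,\rho)\in G$, the lamination $F^+(q)$ lies in a fixed compact subset of $\R_{>0}\,U$.
\end{itemize}
By Lemma \ref{Extension}, for these $x$ and $q$, the point $E_{wF^+(q)}x$ is defined, and it is within $O(|w|)$ of $x$ uniformly as $w\to0$.

By Poincar\'e recurrence, for almost every $(q,\rho)\in G$, there are infinitely many $k>0$ such that $(q_k,\rho_k)=\Theta^{-k}(q,\rho)$ lies in $G$. Set $L=F^+(q)$ and $\varphi_k=\phi_k(q_k)$. Then
$$\varphi_k\rho_k=\rho,\qquad L=\varphi_k\big(e^{-k}F^+(q_k)\big).$$
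Let $x_k$ be the point associated with $(q_k,\rho_k)$, and let $y_k=E_{ze^{-k}F^+(q_k)}x_k$. By Lemma \ref{Extension} and the equivariance of the hull,
$$(\varphi_kx_k,\ \varphi_ky_k)\in\HH_{zL}.$$
For large $k$, we have $|y_k-x_k|\leq e^{-\beta k}$. By Lemma \ref{Shadow}, this pair converges to $(\rho,\rho)$. Hence $(\rho,\rho)\in\HH_{zL}$ for every $z$.

By Fubini's theorem, for a set of $q$ of positive measure, this holds for a set of $\rho$ of positive measure. For those $q$, we get $\Delta\subset\HH_{zL}$ by \eqref{eNull}. The set of $L$ such that $\Delta\subset\HH_{zL}$ for all $z$ is invariant under scaling and under $\MCG$. As $\MCG$ acts ergodically on $\PML$ (\cite{Masur82}), this set has full measure.

The inclusion is strict by \eqref{eNotIdentity}. Since $\HH_{zL}$ is irreducible, its dimension exceeds $n$.
\end{proof}

With Lemma \ref{Graph}, this proves Theorem \ref{A}.

\section{The analytic hull for a generic lamination}\label{sGeneric}
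In this section $z=-2I$. We pull back all functions to the $\SL_2\C$-character variety, keeping the same notation.

\begin{theorem}\label{Generic}
The set of $L\in\ML$ with $\HH_{zL}\neq\chi\times\chi$ is meager.
\end{theorem}

Fix a relatively compact open neighborhood $O$ of $K\times K$. For $m\geq1$, let $\mathcal F_m$ be the set of holomorphic functions $F$ on $O$ with
$$\sup_O|F|\leq m,\qquad\max_{K\times K}|F|=1.$$
It is compact by Montel's theorem. Let $\mathcal E_m$ be the set of $L$ such that some holomorphic function on $\chi\times\chi$ vanishes on $\HH_{zL}$ and restricts to an element of $\mathcal F_m$.

The space $\chi\times\chi$ is Stein, and no nonzero holomorphic function on it vanishes on $K\times K$. So every $L$ with $\HH_{zL}\neq\chi\times\chi$ lies in some $\mathcal E_m$. It suffices to show that $\mathcal E_m$ is nowhere dense. Suppose, to the contrary, that it is dense in a non-empty open set $V\subset\ML$.

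Call a subset of $K\times K$ {\sf thin} if some $F\in\mathcal F_m$ vanishes on it. If $Z_k$ are thin, then so is the set of limits of sequences $p_k\in Z_k$. We enlarge thin sets by Dehn twists until they have interior points.

\subsection{Bending along a pants decomposition}
For a weighted multiloop $M=\sum w_\alpha\alpha$ whose support is a pants decomposition $P$, let
$$Z_M=\{((\vartheta,t),(\vartheta,t-2w))\}\subset K_P\times K_P.$$
Near a point of $K_P$, the complex lengths of the loops of $P$ are independent holomorphic functions, with values $I\vartheta_\alpha$ on $K_P$. The region where their real parts are positive lies in $\chi_P$, up to a nowhere dense set. From this region, the generators extend holomorphically across $K_P$. So does $E_{zM}$, and the graph of the extension over $K_P$ is $Z_M$.

\begin{lemma}\label{StepOne}
If $M\in V$, then $Z_M$ is thin.
\end{lemma}
\begin{proof}
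Take $L_j\in\mathcal E_m$ converging to $M$, with corresponding functions $F_j$. We may assume that $F_j$ converges to $F\in\mathcal F_m$ on $O$. Let $\rho\in\chi_P$. By Lemma \ref{Extension}, $F_j(\rho,E_{zL_j}\rho)=0$ for large $j$, and $E_{zL_j}\rho\to E_{zM}\rho$. Thus $F$ vanishes on the part of the graph of $E_{zM}$ over $\chi_P$ which lies in $O$. By continuity, it vanishes on $Z_M$.
\end{proof}

\subsection{Twisting once}
Let $W_P=\{((\vartheta,t),(\vartheta,t'))\}\subset K_P\times K_P$.

\begin{lemma}\label{StepTwo}
If $P$ is the support of a multiloop in $V$, then $W_P$ is thin.
\end{lemma}
\begin{proof}
Take a pants decomposition $Q$, with unit weights, crossing every loop of $P$. Let $\eta_\alpha$ be the derivative of $\vartheta_\alpha$ along the flow $s\mapsto E_{szQ}$ on $K_Q$. We claim that $(\vartheta,\eta)$ is a local diffeomorphism somewhere on $K_P\cap K_Q$.

Consider the holomorphic mapping
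$$\rho\mapsto\Big(\tr\rho(\alpha),\ \frac d{dw}\Big|_{w=0}\tr E_{wQ}\rho(\alpha)\Big)_{\alpha\in P}$$
on the connected manifold $\chi_Q$. On $\TT$, the derivative of $\ell_\alpha$ under the twist along $Q$ is minus the derivative of $\ell_Q$ under the twist along $\alpha$ (\cite{Wolpert}). With the lengths of $P$ fixed, $\ell_Q$ is a proper positive function of the $d$ twist parameters. So the image of its gradient contains a neighborhood of $0$, and its Hessian is nonsingular somewhere by Sard's theorem. Thus the Jacobian of the mapping is not identically zero. The same is then true of its extension across $K_Q$, and of the restriction to the totally real set $K_Q$. This proves the claim.

Pick positive integers $n_\alpha$ and $c>0$ such that $c\sum n_\alpha i(\alpha,Q)\alpha\in V$, and set $T=\prod T_\alpha^{n_\alpha}$. Then $M_k=\frac ckT^kQ$ converges to this multiloop. By Lemma \ref{StepOne}, the set $Z_{M_k}=T^kZ_{cQ/k}$ is thin for large $k$.

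Locally, $Z_{cQ/k}$ consists of the pairs
$$(\vartheta,t),\qquad\Big(\vartheta+\frac ck\eta(\vartheta,t)+O(k^{-2}),\ t+O(k^{-1})\Big).$$
By \eqref{eTwist}, $T^k$ takes them to
$$(\vartheta,\ t+kn\vartheta),\qquad\big(\vartheta+o(1),\ t+kn\vartheta+cn\,\eta(\vartheta,t)+o(1)\big),$$
where the products with $n=(n_\alpha)$ are coordinatewise. Changing $\vartheta$ by $O(1/k)$, we can make $t+kn\vartheta$ equal to any given point $t'$ of the torus. So the limits include all pairs
$$(\vartheta,t'),\qquad(\vartheta,\ t'+cn\,\eta(\vartheta,t)).$$
By the claim, these fill an open subset of $W_P$. A function vanishing there vanishes on the connected real-analytic manifold $W_P$.
\end{proof}

\subsection{Twisting twice}
\begin{proof}[Proof of Theorem \ref{Generic}]
Take a pants decomposition $R=\{\beta_1,\dots,\beta_d\}$ which is the support of a multiloop in $V$. For $j=1,\dots,d$, choose a loop $\alpha_j$ which crosses $\beta_j$ and is disjoint from $\alpha_1,\dots,\alpha_{j-1},\beta_{j+1},\dots,\beta_d$. These loops form a pants decomposition $P$.

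The matrix of the Poisson brackets $\{\tr\beta_k,\tr\alpha_j\}$ is triangular, and its diagonal entries do not vanish identically on $\TT$. By \eqref{eNull}, it is invertible at almost every $\rho\in K_P\cap K_R$. There, the angles $\vartheta^R$ of $R$ are local coordinates on the torus $\{\vartheta^P=\text{const}\}$. Hence
$$W_P\to\R^d\times\R^d,\qquad(\rho_1,\rho_2)\mapsto(\vartheta^R(\rho_1),\vartheta^R(\rho_2))$$
is a submersion at $(\rho,\rho)$. It has a continuous section over an open set $B$.

As in Lemma \ref{StepTwo}, there is a product $T$ of positive powers of all the $T_{\beta_j}$ such that $T^kP$ is the support of a multiloop in $V$ for all large $k$. So $W_{T^kP}=T^kW_P$ is thin. Apply $T^k$ to the section over $B$. By \eqref{eTwist}, changing the $2d$ angles by $O(1/k)$ gives arbitrary values of the $2d$ bending coordinates, up to $o(1)$. Therefore the set of all pairs in $K_R\times K_R$ whose angles lie in $B$ is thin.

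This set is open in $K\times K$. A function of $\mathcal F_m$ vanishing on it vanishes on the connected real-analytic manifold $K^\circ\times K^\circ$, and thus on $K\times K$. This contradicts the normalization of $\mathcal F_m$.
\end{proof}

With Lemma \ref{Graph}, this proves Theorem \ref{B}.

Theorems \ref{A} and \ref{B} use two different notions of a typical lamination. Neither applies to a prescribed one, such as the attracting lamination of a given pseudo-Anosov mapping class.

\begin{question}\label{Q}
Does the analytic hull of $\psi\circ b_L(\TT)$ have dimension greater than $6g-6$ for every $L$ which is not a multiloop? Is it $\chi\times\chi$ for every minimal filling lamination?
\end{question}

\end{document}
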